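\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}
\def\eps{\varepsilon}
\newcommand{\val}[1]{\langle #1\rangle}

\title{Undecidability of Equations in Free Solvable Pro-$p$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that no algorithm decides whether a finite system of equations, whose coefficients are words in the generators, has a solution in a free solvable pro-$p$ group of rank at least two and derived length at least three. We also show that every non-abelian free pro-$p$ group of finite rank has undecidable positive theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime, $F_r$ the free pro-$p$ group of finite rank $r\geq 2$, and $S_{r,d}=F_r/F_r^{(d)}$ the free solvable pro-$p$ group of derived length $d$. Our main result is that the Diophantine problem in $S_{r,d}$ is undecidable for every $d\geq 3$ (Theorem \ref{th:main}). Equivalently, one cannot decide whether a system of equations is solvable, for all values of its coefficients, in every finite $p$-group of derived length at most $d$. For $F_r$ itself we prove that the positive theory is undecidable, already for $\exists\forall\exists$-sentences without constants (Theorem \ref{th:positive}), and that $p$-adic exponentiation is interpretable by equations (Theorem \ref{th:exp}).

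For discrete groups the corresponding questions have known answers. Makanin proved that equations in a free group are decidable \cite{Mak1}, and that so is its positive theory \cite{Mak2}. Roman'kov proved undecidability of equations in free metabelian groups \cite{Rom}. Garreta, Miasnikov and Ovchinnikov \cite{GMO} treated large classes of solvable groups, among them all finitely generated non-abelian free nilpotent and free solvable groups. These negative results are reductions from Hilbert's tenth problem.

The {\em Diophantine problem} in a pro-$p$ group $G$ with fixed topological generators $a_1,\ldots,a_r$ asks whether a given finite system
$$
w_1(X,a_1,\ldots,a_r)=1,\ \ldots,\ w_n(X,a_1,\ldots,a_r)=1
$$
has a solution $X$ in $G$. Here the $w_i$ are ordinary finite group words, so no information can be hidden in the coefficients. Such a system is solvable in $G$ if and only if it is solvable in all finite continuous quotients of $G$. Solvability in finite quotients is weaker than solvability in the discrete group: Coulbois and Khelif \cite{CK} found an equation over a free group which has no solution but has one in every finite quotient. For algebraic geometry over pro-$p$ groups see \cite{CKR}.

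The discrete undecidability proofs do not survive completion. The ring $\Z$ which they interpret becomes $\Z_p$, whose theory is decidable \cite{AK,Er}. In particular, Malcev coordinates show that a free nilpotent pro-$p$ group of finite rank has decidable theory. Moreover, in $S_{r,d}$ it is the {\em unsolvable} systems that are recursively enumerable, so a reduction has to represent an infinite computation by a solution. The closest earlier result that we know is Kharlampovich's theorem that the universal theory of finite nilpotent groups is undecidable \cite{Kh}. That theorem concerns consequences of defining relations, whereas our coefficients satisfy only the laws of the variety. We know of no earlier undecidability theorem for equations in a relatively free pro-$p$ group.

The proof works in the module $S_{2,d}'/S_{2,d}''\cong\Z_p[[x,y]]$. We first encode a counter machine by linear equations over this ring in which some unknowns depend only on $x$ and some only on $y$. Unknowns with separated variables were used to express substitution by Becker \cite{Be}; for related undecidable problems on power series see Denef and Lipshitz \cite{DL}. The main step is to define the subrings $\Z_p[[x]]$ and $\Z_p[[y]]$ by group equations. For this we move a power series from one side of a commutator to the other. This is a group version of a computation of Kharlampovich and Myasnikov \cite{KM}, who move polynomials in $\mathrm{ad}\,a$ across a bracket modulo $[L,a]$ in a free Lie algebra $L$. A representation by $3\times 3$ matrices over a ring of dual numbers then shows that our equations force a partial derivative to vanish.

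We do not settle the Diophantine problem for $F_r$ or for $d=2$. The following questions are left open.
\begin{enumerate}
\item[1)] Is the Diophantine problem in $F_r$ decidable? By Theorem \ref{th:exp}, an algorithm would also decide systems of exponential equations over $\Z_p$.
\item[2)] Is it decidable in the free metabelian pro-$p$ group $S_{r,2}$?
\item[3)] Is solvability of a single equation in $S_{r,d}$ undecidable for $d\geq 3$?
\end{enumerate}

\section{Diophantine sets in pro-$p$ groups}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Longer commutators are left-normed. For closed subgroups $H,K$ of a pro-$p$ group, $[H,K]$ is the closed subgroup generated by the commutators $[h,k]$. The derived series and the lower central series are understood in the same way. Homomorphisms are continuous, and generators are topological generators. We refer to \cite{RZ} for general facts on pro-$p$ groups.

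Let $G$ be a pro-$p$ group with fixed generators $a_1,\ldots,a_r$. A {\em system} is a finite system of equations whose coefficients are words in these generators. A subset of $G^n$ is {\em Diophantine} if it is a projection of the solution set of a system. A condition that a word takes its value in a Diophantine set can be expressed by adding equations and unknowns.

\begin{lemma}\label{le:finite}
A system has a solution in $S_{r,d}$ if and only if it has a solution in every finite $p$-group $P$ of derived length at most $d$, for every choice of $a_1,\ldots,a_r$ in $P$. In particular, the systems with no solution in $S_{r,d}$ form a recursively enumerable set.
\end{lemma}

\begin{proof}
Every such choice defines a homomorphism $S_{r,d}\to P$, which maps solutions to solutions. Conversely, for each open normal subgroup $V$ the tuples that solve the system modulo $V$ form a non-empty closed set. These sets have the finite intersection property, and a tuple in their intersection is a solution.
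\end{proof}

The next fact is standard (see \cite{Se}). We recall its proof because a variant is needed in Section \ref{se:free}.

\begin{lemma}\label{le:width}
If $H$ is a closed normal subgroup of $G$, then
$$
[H,G]=\{[h_1,a_1]\cdots[h_r,a_r]\mid h_1,\ldots,h_r\in H\}.
$$
In particular, $G'$ is Diophantine.
\end{lemma}

\begin{proof}
Put $H_0=H$ and $H_{k+1}=[H_k,G]$. The commutator map $H_k\times G\to H_{k+1}/H_{k+2}$ is a homomorphism in each argument. So every element of $H_{k+1}/H_{k+2}$ has the form $\prod_i[v_i,a_i]$ with $v_i\in H_k$. By the three subgroups lemma $[H_k,G']\leq H_{k+2}$. Hence replacing each $h_i$ by $h_iv_i$ multiplies $\prod_i[h_i,a_i]$ by $\prod_i[v_i,a_i]$ modulo $H_{k+2}$. By induction, an element of $H_1$ has the required form modulo every $H_k$. The set of products is compact and every open subgroup contains some $H_k$, so the lemma follows.
\end{proof}

\section{Linear equations with separated variables}

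Put $R=\Z_p[[x,y]]$, $R_x=\Z_p[[x]]$ and $R_y=\Z_p[[y]]$. We fix a recursively enumerable set $E\subseteq\N$ which is complete for many-one reductions.

\begin{lemma}\label{le:linear}
There are a finite matrix $(P_{ij})$ over $\Z[x,y]$ and sets $J_x,J_y$ of column indices with the following property. For every prime $p$ and every $k\in\N$, the equations
\begin{equation}\label{eq:linear}
\sum_jP_{1j}f_j=x^{2^k},\qquad \sum_jP_{ij}f_j=0\quad(i>1)
\end{equation}
have a solution in $R$ with $f_j\in R_x$ for $j\in J_x$ and $f_j\in R_y$ for $j\in J_y$ if and only if $k\notin E$.
\end{lemma}

\begin{proof}
By \cite{Mi} there is a counter machine which, started with counters $(k,0,\ldots,0)$, halts if and only if $k\in E$. Let its states be $0,1,\ldots,\nu$, where $1$ is initial and $0$ is halting. In a state $i\geq1$ the machine either increases a specified counter by one, or tests a specified counter and decreases it by one if it is non-zero. The next state is determined by $i$ and the result of the test.

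We encode the counters by prime powers, as in \cite{Co,Mi}. Attach to them distinct primes $\ell_1=2,\ell_2,\ldots,\ell_q$. Let $m=\ell_1\cdots\ell_q$, and let $\ell$ be a prime larger than all of these. A pair $(i,n)$ with $n\geq 1$ represents the state $i$ with counters equal to the exponents of $\ell_1,\ldots,\ell_q$ in $n$. At each step we change $n$ as the instruction requires, and also multiply it by $\ell$. Whether a counter is zero depends only on $n$ modulo $m$. So for $1\leq i\leq\nu$ and $1\leq j\leq m$ there are a state $\delta(i,j)$ and a rational number $\kappa_{ij}$ such that a step is
$$
(i,n)\longmapsto(\delta(i,j),\kappa_{ij}n)\qquad\text{for } n\equiv j \pmod m .
$$
Here $\kappa_{ij}>1$ because of the factor $\ell$, and both $\kappa_{ij}j$ and $\kappa_{ij}m$ are integers.

Let $V=(xR_x)^{\nu+1}$, with coordinates numbered $0,\ldots,\nu$, and represent $(i,n)$ by the vector $x^n\mathbf e_i$. Define a continuous $\Z_p$-linear operator $T$ on $V$ by
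$$
T(x^n\mathbf e_0)=0,\qquad T(x^n\mathbf e_i)=x^{\kappa_{ij}n}\mathbf e_{\delta(i,j)}\quad(i\geq1,\ n\equiv j \bmod m).
$$
It strictly increases the order in $x$. Therefore the equation $\mathbf v-T\mathbf v=x^{2^k}\mathbf e_1$ has exactly one solution in $V$, namely $\sum_{n\geq0}T^n(x^{2^k}\mathbf e_1)$. The $0$-th coordinate of this solution is a monomial if the machine halts, and is zero otherwise.

The vectors in $V$ with $0$-th coordinate zero are precisely those of the form
$$
\mathbf v=\sum_{i=1}^{\nu}\sum_{j=1}^m x^jg_{ij}(x^m)\mathbf e_i,\qquad g_{ij}\in R_y.
$$
Thus $k\notin E$ if and only if there are $g_{ij}\in R_y$ with
\begin{equation}\label{eq:mahler}
\sum_{i,j}\Big(x^jg_{ij}(x^m)\mathbf e_i-x^{\kappa_{ij}j}g_{ij}(x^{\kappa_{ij}m})\mathbf e_{\delta(i,j)}\Big)=x^{2^k}\mathbf e_1 .
\end{equation}
For $n\geq1$, the substitution $y\mapsto x^n$ from $R$ to $R_x$ has kernel $(y-x^n)R$. So for $g\in R_y$ and $h\in R_x$,
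$$
h=g(x^n)\iff h-g-(y-x^n)f=0\ \text{ for some } f\in R.
$$
Replace each term $g_{ij}(x^n)$ in (\ref{eq:mahler}) by a new unknown in $R_x$, and add the corresponding equation. Writing the $\mathbf e_1$-coordinate first, we obtain equations of the form (\ref{eq:linear}). Their left-hand sides depend on neither $p$ nor $k$.
\end{proof}

\section{Equations in free solvable pro-$p$ groups}

Let $F=F_2$ have basis $a,b$, and put $c=[a,b]$. In Lemmas \ref{le:rep}--\ref{le:constraints} we work in a group
$$
G=F/U,\qquad U \text{ closed and normal in } F,\quad U\leq[F'',F,F].
$$
This covers $F$ and all $S_{2,d}$ with $d\geq3$, because $F^{(3)}\leq[F'',F']\leq[F'',F,F]$.

Put $s=1+x$ and $t=1+y$. We identify $R$ with the completed group algebra of $G/G'$ by $a\mapsto s$, $b\mapsto t$. Conjugation makes $G'/G''$ an $R$-module. It is generated by the image of $c$, since $G'$ is the closed normal closure of $c$.

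Let $A=R[\eps]/(\eps^2)$. Define continuous $\Z_p$-algebra homomorphisms $f\mapsto\bar f$ from $R$ to $R$ and $f\mapsto f^*$ from $R$ to $A$ by
$$
\bar s=s^{-1},\quad \bar t=t^{-1},\qquad s^*=s^{-1},\quad t^*=t^{-1}(1+\eps).
$$
Taylor's formula gives
\begin{equation}\label{eq:taylor}
f^*=\bar f+\eps\, t^{-1}\,\overline{\partial f/\partial y}.
\end{equation}
The upper triangular $3\times3$ matrices over $A$ whose diagonal entries are congruent to $1$ modulo the maximal ideal form a pro-$p$ group. So there is a representation $\rho$ of $F$ with
$$
\rho(a)=\mathrm{diag}(1,s,1),\qquad \rho(b)=\mathrm{diag}(1,t,1+\eps)\,M,\qquad
M=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}.
$$
The {\em superdiagonal} of a unitriangular matrix is the pair of its entries in positions $(1,2)$ and $(2,3)$. It is additive under multiplication. The commutator of unitriangular matrices with superdiagonals $(\alpha,\beta)$ and $(\alpha',\beta')$ is
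\begin{equation}\label{eq:corner}
1+(\alpha\beta'-\alpha'\beta)E_{13},
\end{equation}
where $E_{13}$ is the matrix unit.

\begin{lemma}\label{le:rep}
The following holds.
\begin{itemize}
\item[1)] The representation $\rho$ is trivial on $[F'',F,F]$ and on all $[w,a]$ with $w\in F''$. In particular, it is defined on $G$.
\item[2)] For each $z\in G'$ there is a unique $f\in R$ with $zG''=f\cdot cG''$. The matrix $\rho(z)$ is unitriangular with superdiagonal $\big((1-s)f,\,(1-s^{-1})f^*\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The group $\rho(F')$ is unitriangular, so $\rho(F'')\subseteq 1+AE_{13}$. On $1+AE_{13}$, conjugation by $\rho(a)$ is trivial and conjugation by $\rho(b)$ multiplies the corner entry by $1+\eps$. Hence $\rho([F'',F])\subseteq1+\eps AE_{13}$, and $\rho(F)$ centralizes this last group. This proves 1).

Diagonal matrices commute, so $\rho(c)=(M^{\rho(a)})^{-1}M$. Its superdiagonal is $(1-s,1-s^{-1})$. Conjugation by $\rho(a)$ multiplies the two entries of a superdiagonal by $s$ and $s^*$, and conjugation by $\rho(b)$ multiplies them by $t$ and $t^*$. Since the superdiagonal of $\rho(z)$ depends only on $zG''$, the formula in 2) holds for $f=s^it^j$. By additivity and continuity it holds for all $f$. Its first entry determines $f$, because $R$ is a domain.
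\end{proof}

We denote the series $f$ of Lemma \ref{le:rep} by $\val z$. The map $z\mapsto\val z$ is a homomorphism from $G'$ onto the additive group of $R$, with kernel $G''$, and
\begin{equation}\label{eq:values}
\val c=1,\qquad \val{[z,a]}=x\val z,\qquad \val{[z,b]}=y\val z.
\end{equation}
Put
$$
Q=\{[w,a]\,v\mid w\in G'',\ v\in[G'',G,G]\}.
$$

\begin{lemma}\label{le:subring}
Let $z\in G'$. Then $\val z\in R_x$ if and only if there is $z_1\in G'$ such that
\begin{equation}\label{eq:subring}
[z,c]\in[c,z_1]\,Q\qquad\text{and}\qquad [z,c^a]\in[c,z_1^a]\,Q.
\end{equation}
\end{lemma}

\begin{proof}
Put $f=\val z$, and suppose first that $f\in R_x$. Modulo $[G'',G,G]$, the map $w\mapsto[w,a]$ is a homomorphism from $G''$ to the centre. So $Q$ is a closed normal subgroup of $G$. Modulo $Q$, the group $G''$ is centralized by $a$, and also by $G'$, since $[G'',G']\leq[G'',G,G]$. Therefore
$$
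B(\val u,\val v)=[u,v]\,Q\qquad(u,v\in G')
$$
defines a continuous bi-additive map $B:R\times R\to G''/Q$, and $B(sg,sh)=B(g,h)$ for all $g,h\in R$. In particular, $B(s^n,h)=B(1,s^{-n}h)$. As $\Z[s]$ is dense in $R_x$, we get
$$
B(f,h)=B(1,\bar fh)\qquad\text{for all } h\in R.
$$
Choose $z_1$ with $\val{z_1}=\bar f$. The cases $h=1$ and $h=s$ are the two conditions (\ref{eq:subring}).

Conversely, suppose that (\ref{eq:subring}) holds, and put $g=\val{z_1}$. By Lemma \ref{le:rep} we have $\rho(Q)=1$. Apply $\rho$ to (\ref{eq:subring}) and compare corner entries using (\ref{eq:corner}). Non-zero elements of $R$ are not zero divisors in $A$, so we may cancel the common factor $(1-s)(1-s^{-1})$. For $h=1$ and $h=s$ this gives $fh^*-hf^*=(gh)^*-gh$, that is,
$$
(f-g^*)\,h^*=(f^*-g)\,h .
$$
The case $h=1$ says that $f-g^*=f^*-g$. The case $h=s$ then says that $(f^*-g)(s-s^{-1})=0$. Hence $f^*=g$ lies in $R$, and (\ref{eq:taylor}) gives $\partial f/\partial y=0$. Since $\Z_p$ is torsion-free, $f\in R_x$.
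\end{proof}

The hypothesis on $U$ is symmetric in $a$ and $b$. Computed with respect to the basis $b,a$, the series attached to $z$ is $-f(y,x)$. So the conditions (\ref{eq:subring}), with $a$ and $b$ interchanged everywhere, including in $c$ and $Q$, express that $\val z\in R_y$.

A {\em constrained system} is a system together with a list of its unknowns which are required to lie in $G''$. Let
$$
c_k=[c,\underbrace{a,\ldots,a}_{2^k}].
$$

\begin{lemma}\label{le:constraints}
There is a constrained system $\Sigma(X,u)$, independent of $p$ and $U$, such that $\Sigma(X,c_k)$ has a solution in $G$ if and only if $k\notin E$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:width}, membership in $G'$ is expressed by an equation. Applying the same lemma to $H=G''$ and then to $H=[G'',G]$, we express membership in $[G'',G,G]$, and hence in $Q$, by a constrained system. By Lemma \ref{le:subring}, the conditions $\val z\in R_x$ and $\val z\in R_y$ on $z\in G'$ are then expressed by constrained systems too. None of these systems depends on $p$ or $U$.

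For each unknown $f_j$ of (\ref{eq:linear}) take an unknown $z_j\in G'$. Require $\val{z_j}\in R_x$ for $j\in J_x$, and $\val{z_j}\in R_y$ for $j\in J_y$. By (\ref{eq:values}) there are group words $W_i$ in $a$, $b$ and the $z_j$ such that $W_i\in G'$ and $\val{W_i}=\sum_jP_{ij}\val{z_j}$ whenever all $z_j\in G'$. Add the equations
$$
W_1=u\,w_1,\qquad W_i=w_i\quad(i>1),
$$
with new unknowns $w_i$ constrained to $G''$. We have $\val{c_k}=x^{2^k}$, and $z\mapsto\val z$ is onto with kernel $G''$. So for $u=c_k$ the resulting system is solvable if and only if (\ref{eq:linear}) has a solution of the required kind. Now apply Lemma \ref{le:linear}.
\end{proof}

It remains to remove the constraints. Let $\Gamma$ be the discrete free group on $a,b$, and for each $n\geq2$ fix a word $u_n\in\Gamma^{(n)}\setminus\Gamma^{(n+1)}$. We use two known results. First, discrete free solvable groups are residually finite $p$-groups for every $p$ \cite{Gr}. Thus $u_n\in F^{(n)}\setminus F^{(n+1)}$. Second, if $N$ is a closed normal subgroup of $F$, then $N/N'$ embeds as an $F/N$-module in $\Z_p[[F/N]]^2$. This is the pro-$p$ Magnus embedding \cite[Section 5.6]{NSW}.

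\begin{lemma}\label{le:derived}
Let $d\geq3$ and $S=S_{2,d}$. An element $z\in S$ lies in $S''$ if and only if $[z,u_2,u_3,\ldots,u_{d-1}]=1$.
\end{lemma}

\begin{proof}
It suffices to show, for $2\leq n\leq d-1$ and all $z\in S$, that $z\in S^{(n)}$ if and only if $[z,u_n]\in S^{(n+1)}$. The forward implication is clear.

Suppose that $[z,u_n]\in S^{(n+1)}$, and let $g$ be the image of $z$ in $H=F/F^{(n)}$. Then $g$ fixes the non-zero image of $u_n$ in $F^{(n)}/F^{(n+1)}$. By the Magnus embedding, $\mu g=\mu$ for some non-zero $\mu\in\Z_p[[H]]$. The same embedding shows that all factors of the derived series of $F$ are torsion-free, so $H$ is torsion-free.

Assume that $g\neq1$. For an open normal subgroup $V$ of $H$, let $o(V)$ be the order of $g$ modulo $V$. If $V_1\leq V$ is another such subgroup, the coefficients of the image of $\mu$ in $\Z_p[H/V_1]$ are constant on the orbits of $g$. Hence the image of $\mu$ in $\Z_p[H/V]$ is divisible by $o(V_1)/o(V)$. As $g$ has infinite order, these powers of $p$ are unbounded when $V_1$ varies. So $\mu$ vanishes modulo every $V$, a contradiction. Therefore $g=1$ and $z\in S^{(n)}$.
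\end{proof}

\begin{theorem}\label{th:main}
For every $d\geq3$ there is a finite system $\Sigma_d(X,u)$ with coefficients $a,b$ such that, for every prime $p$, every $r\geq2$ and every $k$,
$$
\Sigma_d(X,c_k)\ \text{has a solution in } S_{r,d}\iff k\notin E.
$$
Here $a,b$ are the first two free generators. In particular, the Diophantine problem in $S_{r,d}$ is undecidable. It is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
Replace each constraint of the system in Lemma \ref{le:constraints} by the equation of Lemma \ref{le:derived}. The result $\Sigma_d$ has the stated property for $r=2$. Since $S_{2,d}$ is a retract of $S_{r,d}$, a system with coefficients $a,b$ is solvable in one of these groups if and only if it is solvable in the other. The last assertion follows from Lemma \ref{le:finite} and the choice of $E$.
\end{proof}

\begin{corollary}
Fix $d\geq3$ and a prime $p$. No algorithm decides whether a given system with coefficients $a,b$ is solvable, for all values of $a$ and $b$, in every finite $p$-group of derived length at most $d$. The same holds for the class of all finite nilpotent groups of derived length at most $d$.
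\end{corollary}

\begin{proof}
Combine Theorem \ref{th:main} with Lemma \ref{le:finite}. For the second assertion, note that $\Sigma_d$ does not depend on $p$ and that a finite nilpotent group is the direct product of its Sylow subgroups.
\end{proof}

\section{The positive theory of free pro-$p$ groups}\label{se:free}

Lemma \ref{le:derived} is not available in $F$. We replace it by a Diophantine family of subgroups whose intersection is $F''$. The proof is by successive approximation, as in the study of verbal width in pro-$p$ groups \cite{JZ,Se}.

In this section $G$ is any pro-$p$ group with generators $a_1,\ldots,a_r$. Put $c_{ij}=[a_i,a_j]$ and $\Lambda=\Z_p[[G/G']]$.

\begin{lemma}\label{le:twisted}
Let $g_1,\ldots,g_r\in G$, and let $n_1,\ldots,n_r$ be integers divisible by $p$. Let $I$ be the ideal of $\Lambda$ generated by the images $\theta_i$ of $a_i-1-n_ig_i$. Then the elements
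\begin{equation}\label{eq:omega}
\omega=\prod_{i=1}^r[z_i,a_i](z_i^{g_i})^{-n_i}\ \prod_{i<j}[z_{ij},c_{ij}],\qquad z_i,z_{ij}\in G',
\end{equation}
form exactly the preimage in $G'$ of $I\cdot(G'/G'')$.
\end{lemma}

\begin{proof}
Let $G'=N_1\geq N_2\geq\cdots$ be the lower central series of $G'$. The factors $V_k=N_k/N_{k+1}$ are $\Lambda$-modules, which we write additively. The image of $\omega$ in $V_1$ is $\sum_i\theta_iz_i$. So $\omega$ lies in the stated preimage, and every $z$ in the preimage has the form (\ref{eq:omega}) modulo $N_2$.

The ideal $I+p\Lambda$ is the maximal ideal of $\Lambda$, so $\Lambda=\Z_p+I+p\Lambda$. Iterating this and using that $\Z_p+I$ is closed, we get $\Lambda=\Z_p+I$. We claim that for $k\geq2$
\begin{equation}\label{eq:layer}
V_k=\sum_i\theta_iV_k+\sum_{i<j}[V_{k-1},c_{ij}].
\end{equation}
The right-hand side is a closed subgroup. The group $V_k$ is generated by the elements $[v,\gamma c_{ij}]=\gamma[\gamma^{-1}v,c_{ij}]$ with $v\in V_{k-1}$ and $\gamma\in G/G'$. Choose $\lambda\in\Z_p$ with $\gamma\equiv\lambda$ modulo $I$. Then such an element is congruent to $[\lambda\gamma^{-1}v,c_{ij}]$ modulo $IV_k$. This proves (\ref{eq:layer}).

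Suppose now that $\omega\equiv z$ modulo $N_k$, where $k\geq2$. Replace $z_i$ by $z_iv_i$ with $v_i\in N_k$, and $z_{ij}$ by $z_{ij}v_{ij}$ with $v_{ij}\in N_{k-1}$. Both $[N_1,N_k]$ and $[N_2,N_{k-1}]$ lie in $N_{k+1}$. So modulo $N_{k+1}$ this multiplies $\omega$ by the element $\sum\theta_iv_i+\sum[v_{ij},c_{ij}]$ of $V_k$. By (\ref{eq:layer}) we can arrange that $\omega\equiv z$ modulo $N_{k+1}$. The elements (\ref{eq:omega}) form a compact set, so $z$ is one of them.
\end{proof}

Recall that a {\em positive} formula is built from equations by $\wedge$, $\vee$, $\exists$ and $\forall$. Such formulas are preserved by surjective homomorphisms.

\begin{theorem}\label{th:positive}
For $r\geq2$, the set of positive $\exists\forall\exists$-sentences without constants which hold in $F_r$ is undecidable. The same is true of every finitely generated pro-$p$ group which maps onto $F_2$, if constants for a suitable finite generating set are allowed.
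\end{theorem}

\begin{proof}
Let $\pi:G\to F$ be onto. Choose generators $a_1,\ldots,a_r$ of $G$ with $\pi(a_1)=a$, $\pi(a_2)=b$ and $\pi(a_i)=1$ for $i>2$. In (\ref{eq:omega}) take $n_1=n_2=p$, and $n_i=0$, $g_i=1$ for $i>2$. Let $\Theta(z)$ be the formula
$$
\forall g_1,g_2\ \ \exists z_i,z_{ij}\in G'\quad(z=\omega),
$$
where membership in $G'$ is expressed by Lemma \ref{le:width}. It is a positive $\forall\exists$-formula. By Lemma \ref{le:twisted}, it holds for every $z\in G''$.

Suppose that $\Theta(z)$ holds in $F$, with each constant $a_i$ read as $\pi(a_i)$. We claim that $z\in F''$. Clearly $z\in F'$; put $f=\val z$. Taking $g_1=a^m$ and $g_2=b^n$ with $m,n\in\N$, we see that
$$
f\in\big(x-p(1+x)^m\big)R+\big(y-p(1+y)^n\big)R.
$$
By Hensel's lemma, $x-p(1+x)^n$ has a root $\xi_n\in p\Z_p$. Thus $f(\xi_m,\xi_n)=0$ for all $m,n$. The roots $\xi_n$ with $n$ even are distinct. Indeed, a common root $\xi$ for two even exponents would make $1+\xi$ a root of unity in $1+p\Z_p$. Then $1+\xi=\pm1$, and the equation gives $\xi=p$, which is absurd. By the Weierstrass preparation theorem, a non-zero series in one variable over $\Z_p$ has only finitely many zeros in $p\Z_p$. Applying this first in $y$ and then in $x$, we get $f=0$. So $z\in F''$.

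Take the constrained system $\Sigma(X,c_k)$ of Lemma \ref{le:constraints} and write $a_1,a_2$ for $a,b$. Replace each constraint on an unknown $w$ by $\Theta(w)$, and quantify $X$ existentially. The result is equivalent to a positive $\exists\forall\exists$-sentence $\sigma_k(a_1,\ldots,a_r)$. If $k\notin E$, then the constrained system has a solution in $F$. Its image under the homomorphism $a\mapsto a_1$, $b\mapsto a_2$ shows that $\sigma_k$ holds in $G$. Conversely, if $\sigma_k$ holds in $G$, then it holds in $F=\pi(G)$. By the claim, the constrained system has a solution in $F$, and so $k\notin E$. This proves the second assertion.

For $G=F_r$, consider the positive formula $\beta(a_1,\ldots,a_r)$ given by
$$
\forall g\ \exists h_0,\ldots,h_r\ \bigvee_{0\leq e_1,\ldots,e_r<p}\ g=a_1^{e_1}\cdots a_r^{e_r}\,h_0^{\,p}\,[h_1,a_1]\cdots[h_r,a_r].
$$
By Lemma \ref{le:width}, every basis satisfies $\beta$. A tuple which satisfies $\beta$ generates $F_r$ modulo the Frattini subgroup, so it is a basis. The argument above applies to every basis. Hence the sentence $\exists a_1,\ldots,a_r\,(\beta\wedge\sigma_k)$ holds in $F_r$ if and only if $k\notin E$. It has no constants and is equivalent to a positive $\exists\forall\exists$-sentence.
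\end{proof}

Lemma \ref{le:twisted} also gives a lower bound for the Diophantine problem in $F_r$.

\begin{theorem}\label{th:exp}
The map $\lambda\mapsto c^\lambda$ identifies $\Z_p$ with a Diophantine subset of $F$. Under this identification, the graphs of addition, multiplication and $\lambda\mapsto(1+p)^\lambda$ are Diophantine. Consequently, an algorithm for the Diophantine problem in some $F_r$, $r\geq2$, would decide solvability in $\Z_p$ of finite systems of equations built from $0$, $1$ and these three operations.
\end{theorem}

\begin{proof}
Centralizers of non-trivial elements of $F$ are procyclic. The elements $a$ and $b$ are not $p$-th powers. Nor is $c$, since $c=z^p$ would give $z\in F'$ and $p\val z=1$. So the centralizers of $a$, $b$, $c$ are $a^{\Z_p}$, $b^{\Z_p}$, $c^{\Z_p}$, and these sets are Diophantine. Addition in $\Z_p$ is the group operation on $c^{\Z_p}$.

Apply Lemma \ref{le:twisted} with $g_1=g_2=1$, $n_2=0$ and $n_1=e\in\{0,p\}$. It shows that the subgroups
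$$
K_e=\{z\in F'\mid \val z(e,0)=0\}
$$
are Diophantine. The group $F/K_0$ is nilpotent of class two, so $[a^\lambda,b^\mu]\equiv c^{\lambda\mu}$ modulo $K_0$. As in Malcev's interpretation \cite{Mal}, we have $\nu=\lambda\mu$ if and only if there are $u\in a^{\Z_p}$ and $v\in b^{\Z_p}$ with
$$
[u,b]\equiv c^\lambda,\qquad[a,v]\equiv c^\mu,\qquad[u,v]\equiv c^\nu\pmod{K_0}.
$$
Finally, for $u=a^\lambda$ we have $\val{c^u}=(1+x)^\lambda$. So $\nu=(1+p)^\lambda$ if and only if there is $u\in a^{\Z_p}$ with $[u,b]\equiv c^\lambda$ modulo $K_0$ and $c^u\equiv c^\nu$ modulo $K_p$. The last assertion follows because $F$ is a retract of $F_r$.
\end{proof}

An algorithm for such exponential systems follows from Mariaule's work \cite{Mar} if a $p$-adic version of Schanuel's conjecture holds. We know of no unconditional one.

\end{document}
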